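\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\par\medskip\noindent{\itshape #1}}

\begin{document}

\title{Roots of polynomials beyond the second derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a curve of real-rooted polynomials of degree $n$ has $s>n$ derivatives,
then the derivative of each continuous root has locally finite $p$-variation
for $p=n/(s-n)$ (and in general for no smaller $p$). For a smooth curve the
roots can be chosen with approximate derivatives of all orders at every point.
\end{abstract}

\maketitle

In \cite{KLM} Kriegl, Losik, and Michor, building on \cite{AKLM} and
\cite{Bro}, proved that a $C^{3n}$-curve of monic real-rooted polynomials of
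degree $n$ admits twice differentiable roots. Colombini, Orr\`u, and Pernazza
\cite{COP} then showed that $C^r$-coefficients give $C^1$-roots and
$C^{2r}$-coefficients give twice differentiable roots, where $r$ bounds the
multiplicities; see also \cite{PR} and the survey \cite{PRs}. Even for smooth
coefficients no modulus of continuity can be prescribed for the derivative of
the roots \cite{BBCP}. As far as we know, the published results of higher
order all need additional assumptions, such as finite order of contact
\cite{AKLM}, definability \cite{Ra1}, or flatness at local minima \cite{BCP}.
For the eigenvalues of a $C^{1,1}$-curve of Hermitian matrices, the derivative
is known to have locally bounded variation \cite{Ra2}.

We show here that, without any such assumption, every $r$ derivatives of the
coefficients yield one derivative of the roots, for all orders, whether
integral or not. The regularity has to be measured by variations, by Taylor
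expansions, or by approximate derivatives. All exponents obtained are optimal.
The two results of \cite{COP} are contained in the cases $\beta=0$ and
$\beta=1$ of part (2) below.

A \emph{parametrization} of the roots of a curve $P$ of degree $n$ is a curve
$x=(x_1,\dots,x_n)$ with $P(t)(z)=\prod_i(z-x_i(t))$. A function $f$ has an
\emph{expansion of order} $\beta\ge0$ at $t_0$ if $f(t)-T(t)=o(|t-t_0|^\beta)$
for a polynomial $T$. It has the \emph{approximate limit} $c$ at $t_0$ if each
set $\{|f-c|>\eta\}$, $\eta>0$, has Lebesgue density $0$ at $t_0$. This defines
approximate continuity and approximate derivatives. For $0<p<\infty$ and a
compact interval $I$ put
\[
E_m(f,J)=\inf_{\deg T<m}\|f-T\|_{L^\infty(J)},\qquad
V_p(f,I)=\sup\sum_J E_{\lceil 1/p\rceil}(f,J)^p,
\]
where the supremum is over all finite families of non-overlapping compact
intervals $J\subseteq I$. If $V_p(f,I)<\infty$ for all $I$, then $f$ has
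\emph{locally finite $p$-variation}. For $p\ge1$ and continuous $f$ this is
Wiener's classical notion. For $p<1$ it is the variation of higher order of
Brudnyi \cite{Bru}, and it expresses smoothness of order $1/p$.

\begin{theorem}
Let
\[
P(t)(x)=x^n-a_1(t)x^{n-1}+\dots+(-1)^na_n(t),\qquad t\in\R,
\]
have only real roots, of multiplicity at most $r$, where $r\ge2$, and let all
$a_i$ be $C^r$. Then there is a $C^1$-parametrization $x:\R\to\R^n$ of the
roots with all of the following properties.
\begin{enumerate}
\item Let $l\ge r$ be an integer, $1\le q<\infty$, and $s=l+1/q$. If all $a_i$
are $C^l$ and all $a_i^{(l)}$ have locally finite $q$-variation, then $x'$ has
locally finite $p$-variation for
\[
p=\frac r{s-r}.
\]
The same holds for the almost everywhere defined derivative of any continuous
root of $P$.
\item Let $t_0\in\R$ and $\beta\ge0$. If all $a_i^{(r)}$ have an expansion of
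order $r\beta$ at $t_0$, then $x'$ has an expansion of order $\beta$ at $t_0$.
In particular, $x$ is twice differentiable at every point where the $a_i$ are
$2r$ times differentiable.
\item If all $a_i$ are $C^{kr}$ with $k\ge2$, then the successive approximate
derivatives $x^{[2]}=x''$, $x^{[3]},\dots,x^{[k]}$ exist and are approximately
continuous at every point, and $x^{[j]}\in L^{1/(j-1)}_{\mathrm{loc}}$ for
$2\le j\le k$.
\end{enumerate}
These statements are sharp:
\begin{enumerate}
\item[(4)] For every $n=r$, none of the numbers $p$ in {\rm(1)}, $r\beta$ in
{\rm(2)}, and $kr$ in {\rm(3)} can be lowered. The exponent $1/(j-1)$ cannot be
raised, even for $n=2$ and smooth coefficients. Finally, the case $l=r$ of
{\rm(1)}, where $p=rq$, does not extend to all $q>0$.
\end{enumerate}
\end{theorem}

The assumption of (1) holds for coefficients in the H\"older class
$C^{l,1/q}$. With $q=1$ it holds for coefficients in
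$W^{l+1,1}_{\mathrm{loc}}$.

\begin{proof}
All curves of polynomials below are monic and real-rooted. The ordered roots
$\xi_1\le\dots\le\xi_d$ of a curve of degree $d$ are continuous. If $x$ is any
continuous root, then the interval $x(J)$ is covered by the intervals
$\xi_i(J)$, so that
\[
\osc_Jx\le\sum\nolimits_i\osc_J\xi_i. \tag{a}
\]
We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$.
In the proof of (1), the constants in a conclusion depend only on $r,l,q$ and
on the constants in the assumptions. The interval $J^*$ is concentric with
$J$ and has length $\frac43|J|$. We use three known facts.

\smallskip
(S) The splitting lemma \cite[3.4]{AKLM}. {\sl Near any $t_0$, a continuous
curve $P$ is a product of factors without common roots, one for each distinct
root of $P(t_0)$. Their coefficients are real analytic functions of those
of $P$.}

(B) Bronshtein's theorem, rescaled from \cite[Theorem 2.1]{PR}. {\sl Let a
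$C^r$-curve of degree $d\le r$ satisfy $|J|^i|a_j^{(i)}|\lesssim R^j$ on $J^*$,
for all $j$ and $0\le i\le r$. Then its continuous roots have Lipschitz
constant $\lesssim R/|J|$ on $J$.}

(O) Ostrowski's theorem, see \cite[Chapter VIII]{Bh}. {\sl On bounded sets of
real-rooted polynomials of degree $d\le r$, the ordered roots are H\"older
functions of the coefficients with exponent $1/d$, hence with exponent $1/r$.}

\step{Proof of {\rm(1)}.}
Put $m=\lceil1/p\rceil$, $E=E_m$, and $V=V_p$. Since $1/p\le(l-1)/2$, we have
$m\le l-1$. For $f\in C^l(J)$, with $J$ compact, let
\[
[f]_J=|J|^l\var_q(f^{(l)},J),\qquad \|f\|_J=\sup\nolimits_J|f|+[f]_J,
\]
where $\var_q(g,J)=\sup(\sum_i|g(t_{i+1})-g(t_i)|^q)^{1/q}$, taken over all
partitions of $J$. Both quantities increase with $J$ and are invariant under
affine changes of $t$. Comparing $f$ with a Taylor polynomial of degree $l$,
and using the equivalence of norms on such polynomials, we get
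\[
|J|^i\sup\nolimits_J|f^{(i)}|\lesssim\|f\|_J,\qquad0\le i\le l. \tag{b}
\]
It follows that $\|fg\|_J\lesssim\|f\|_J\|g\|_J$. Also
$\|\Phi\circ f\|_J\lesssim1$, provided that $\|f\|_J\lesssim1$ and the
derivatives of $\Phi$ of orders $0,\dots,l+1$ are $\lesssim1$ along $f$.
Indeed, for $|J|=1$ the difference $(\Phi\circ f)^{(l)}-D\Phi(f)f^{(l)}$ and
the factor $D\Phi(f)$ are bounded in $C^1$.

Clearly $V(f+g,I)\lesssim V(f,I)+V(g,I)$. If $I$ is cut into intervals
$I_1,\dots,I_N$, then
\[
V(f,I)\le\sum\nolimits_iV(f,I_i)+N\|f\|_{L^\infty(I)}^p. \tag{c}
\]

We shall prove the following for $1\le d\le r$.

\smallskip
$(\mathrm A_d)$ {\sl Let $P$ be a curve of degree $d$ on a compact interval
$I$, with $\|a_j\|_I\lesssim1$, and let the $\xi_i$ have Lipschitz constant
$\lesssim1/|I|$. Then $V(x',I)\lesssim|I|^{-p}$ for each continuous root $x$.}

\smallskip\noindent
This implies (1). For by (S) a continuous root is locally a root of one factor
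of degree at most $r$, by (B) we may apply $(\mathrm A_d)$ to this factor, and
(c) joins the local estimates.

We use induction on $d$, splitting after a change of scale as in \cite{AKLM}
and \cite{PR}. If $d=1$ and $|I|=1$, then $E(a_1',J)\lesssim|J|^m$ by (b), and
$mp\ge1$ gives $(\mathrm A_1)$. So let $d\ge2$, and let $(\mathrm A_{d'})$ hold
for all $d'<d$. By $(\mathrm A_1)$ we may subtract $a_1/d$ from the roots.
Thus we assume from now on that $a_1=0$, and we put
\[
\sigma=\Big(\sum\nolimits_i\xi_i^2\Big)^{1/2}=(-2a_2)^{1/2},
\quad\text{so that}\quad
|a_j|\lesssim\sigma^j,\quad\sigma\approx\xi_d-\xi_1.
\]
Claims 1 to 3 treat intervals on which $\sigma$ grows at least linearly away
from the boundary. Claims 4 and 5 reduce $(\mathrm A_d)$ to this case.
Throughout, $x$ is a continuous root.

\step{Claim 1. Let $0<R\lesssim1$. On a compact interval $J$ suppose that
$|\xi_i|\lesssim1$, $\osc_J\xi_i\le R$, and $[a_j]_J\lesssim R^d$. Then there
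are a constant $c$ and indices $u\le v$ such that the curve with the roots
$(\xi_i-c)/R$, $u\le i\le v$, has coefficients of norm
$\|\cdot\|_J\lesssim1$ and has $(x-c)/R$ as a root. If $\xi_d-\xi_1>4dR$ on
$J$, then its degree is less than $d$.}

Fix $t_0\in J$ and put $c_i=\xi_i(t_0)$. Divide the $c_i$ into groups by
cutting at each gap longer than $4R$. Under the last assumption there are at
least two groups. Let $c_u,\dots,c_v$ be the group containing $x(t_0)$, let
$c=c_u$, and let $\Gamma$ be the boundary of the rectangle
\[
c_u-2R\le\operatorname{Re}z\le c_v+2R,\qquad|\operatorname{Im}z|\le2R.
\]
On $\Gamma$ we have $|z-c_i|\ge2R$ for all $i$. So no root meets $\Gamma$, the
ordered roots inside are $\xi_u,\dots,\xi_v$, and $x$ stays inside. With the
principal branch of the logarithm, the function
\[
G(t,z)=\sum_{i=1}^d\log\frac{z-\xi_i(t)}{z-c_i}
\]
is holomorphic in $z$ near $\Gamma$, and $|G|\lesssim1$ on $J\times\Gamma$.
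We have $e^{G}=P(t)(z)/P(t_0)(z)$ and $|P(t_0)(z)|\ge R^d$ on $\Gamma$. Hence
$\|e^{G(\cdot,z)}\|_J\lesssim1$, and therefore $\|G(\cdot,z)\|_J\lesssim1$,
for $z\in\Gamma$. The residue theorem and an integration by parts give
\[
\sum_{i=u}^v\Big(\frac{\xi_i(t)-c}R\Big)^k
=\sum_{i=u}^v\Big(\frac{c_i-c}R\Big)^k
-\frac k{2\pi\mathrm iR}\oint_\Gamma\Big(\frac{z-c}R\Big)^{k-1}G(t,z)\,dz
\]
for $1\le k\le d$. Since $\Gamma$ has length $\lesssim R$, these power sums
have norm $\lesssim1$. Newton's identities now prove the claim.

\step{Claim 2. Let $0<R\lesssim1$. On a compact interval $J$ suppose that
$|\xi_i|\lesssim1$, that the $\xi_i$ have Lipschitz constant $\lesssim R/|J|$,
and that $[a_j]_J\lesssim R^d$. If $\sigma\gtrsim R$ on $J$, then
$V(x',J)\lesssim(R/|J|)^p$.}

Cut $J$ into $N$ equal parts $J'$. On each of them the $\xi_i$ have
oscillation at most $R'=CR/N$. We can choose $N\lesssim1$ so large that
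$\xi_d-\xi_1>4dR'$. Claim 1 and the induction hypothesis then give
$V(x'/R',J')\lesssim|J'|^{-p}$. Now use (c).

\step{Claim 3. Claim 2 remains true if, instead of $\sigma\gtrsim R$, we only
assume that $\sigma(t)\gtrsim R|t-t_0|/|J|$ for an endpoint $t_0$ of $J$.}

We may take the interval to be $[0,1]$, and $t_0=0$. The assumptions give
$\sigma(t)\approx\sigma(0)+Rt$. If $\sigma(0)\ge R/100$, then Claim 2 applies.
Otherwise we divide the roots by $R$, which leaves them bounded. Since
$[a_j/R^j]_{[0,1]}\lesssim1$, we may thus assume that
\[
R=1,\qquad\varepsilon:=\sigma(0)<\tfrac1{100},\qquad
\sigma(t)\approx\varepsilon+t,\qquad\|a_j\|_{[0,1]}\lesssim1.
\]
Every subinterval $J$ then satisfies $[a_j]_J\lesssim|J|^l\le|J|^d$. So
Claim 2, with $R=|J|$, gives $V(x',J)\lesssim1$ whenever $\sigma\gtrsim|J|$
on $J$. This covers $[0,10\varepsilon]$ and $[\frac15,1]$. By (c) it remains
to treat $[10\varepsilon,\frac15]$.

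On $(\varepsilon,1]$ consider the curve $Q$ with the coefficients
$b_j=a_j/t^j$. Its ordered roots $\xi_i/t$ are bounded, and
$(\xi_d-\xi_1)/t\gtrsim1$. Call a compact interval $J\subseteq(\varepsilon,1]$
\emph{long} if $\max J\ge2\min J$. We assert that
\[
\sum\nolimits_J(\osc_Jb_j)^{p/r}\lesssim1 \tag{d}
\]
for each family of non-overlapping long intervals. For $i<j$ we have
$|a_j^{(i)}(0)|\lesssim\varepsilon^{j-i}$. This follows from (b) on
$[0,\varepsilon]$ if $\varepsilon>0$, and from $a_j=O(t^j)$ if
$\varepsilon=0$. So by Taylor's formula
\[
|b_j(t)-g_j(t)|\lesssim\frac\varepsilon t,\quad\text{where}\quad
g_j(t)=\int_0^1\frac{(1-u)^{j-1}}{(j-1)!}\,a_j^{(j)}(ut)\,du.
\]
If $j<l$, then $|g_j'|\lesssim1$, and so
$\osc_Jb_j\lesssim\varepsilon/\min J+\max J$. The endpoints of the long
intervals grow at least geometrically, so any positive power of this bound is
summable. If $j=l$, then $l=r$ and $p/r=q$. In this case Minkowski's inequality
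gives $\var_q(g_j,[0,1])\le\var_q(a_j^{(l)},[0,1])\lesssim1$, and the term
$\varepsilon/t$ is treated as before. This proves (d).

For the integers $\nu$ with $5\varepsilon<2^{-\nu}\le\frac15$ let
$D_\nu=[2^{-\nu},2^{2-\nu}]$. The intervals
$D_\nu^*=2^{-\nu}[\frac12,\frac92]$ are long, and they fall into four
non-overlapping families. Put
\[
R_\nu=2^{-\nu}+\max_j\big(\osc_{D_\nu^*}b_j+[b_j]_{D_\nu^*}\big)^{1/r}.
\]
If $c$ is a value of $b_j$ on $D_\nu^*$, then $b_j-c=t^{-j}(a_j-ct^j)$, and
$[t^j]_{D_\nu^*}=0$. Therefore
\[
[b_j]_{D_\nu^*}\lesssim\osc_{D_\nu^*}b_j
+2^{-\nu(l-r)}\var_q(a_j^{(l)},D_\nu^*).
\]
The last term, raised to the power $p/r$, has sum $\lesssim1$. For $l>r$ the
series is geometric, and for $l=r$ we have $p/r=q$. Together with (d) this
gives $\sum_\nu R_\nu^p\lesssim1$.

Next we show that
\[
|x'-x/t|\lesssim R_\nu\quad\text{a.e.\ on }D_\nu,\qquad
V(x',D_\nu)\lesssim R_\nu^p. \tag{e}
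\]
If $R_\nu$ exceeds a fixed positive constant, this is already known, since
$\sigma\gtrsim|D_\nu|$ on $D_\nu$. Otherwise apply Claim 1 to $Q$ on $D_\nu^*$
with $R=CR_\nu$, as (O) permits. If the constant is small enough, we find that
$(x/t-c)/R$ is a root of a curve of degree less than $d$ whose coefficients
have norm $\lesssim1$ on $D_\nu^*$. In particular $|x/t-c|\lesssim R$.
Multiplying the $j$-th coefficient by $(2^\nu t)^j$ we get a curve of the same
kind with the root $y=2^\nu(x-ct)/R$. By (B) its roots have Lipschitz constant
$\lesssim2^\nu$ on $D_\nu$, and by induction $V(y',D_\nu)\lesssim2^{\nu p}$.
Since $x'=c+2^{-\nu}Ry'$, we obtain (e).

Now take non-overlapping intervals $J\subseteq[10\varepsilon,\frac15]$. At most
one of them contains $0$, and it contributes $\lesssim1$ to $\sum E(x',J)^p$.
Each of the others is long or lies in some $D_\nu$. Those of the second kind
contribute $\lesssim\sum R_\nu^p\lesssim1$. For a long $J$, by (e), (a), and
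(O),
\[
E(x',J)\lesssim\max_j(\osc_Jb_j)^{1/r}+\max\{R_\nu:D_\nu\cap J\ne\emptyset\}.
\]
Each $D_\nu$ meets at most four of the long intervals. So these also
contribute $\lesssim1$, by (d). Claim 3 is proved.

\medskip
Now let $P$ be as in $(\mathrm A_d)$, with $I=[0,1]$. The function
$t+\sum_j\var_q(a_j^{(l)},[0,t])^q$ is increasing, and it is continuous by
\cite[Proposition 5.8]{FV}. Its Stieltjes measure $\mu$ has no atoms. Since
$\var_q^q$ is superadditive,
\[
\mu(I)\lesssim1,\qquad|J|\le\mu(J),\qquad
\var_q(a_j^{(l)},J)\le\mu(J)^{1/q}. \tag{f}
\]
The next claim is a variant of the lemma of Colombini, Jannelli, and Spagnolo,
and of Tarama, on radicals of functions; see \cite{GG}.

\step{Claim 4. Let $g=a_j^{(i)}$ with $0\le i\le l$. Then
$\sum_J(\sup_J|g|)^{1/(s-i)}\lesssim1$ for each family of non-overlapping
compact intervals $J\subseteq I$ with $\sup_J|g|\le2\osc_Jg$.}

For $i=l$ this follows from (f). Let $i<l$, and let the claim hold for $g'$.
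Put $\theta=s-i>1$. By Young's inequality,
\[
(\osc_Jg)^{1/\theta}\le\big(|J|\sup\nolimits_J|g'|\big)^{1/\theta}
\le|J|+\big(\sup\nolimits_J|g'|\big)^{1/(\theta-1)}.
\]
Hence $\sum(\osc_Jg)^{1/\theta}\lesssim1$ for any non-overlapping intervals
each of which contains a zero of $g'$. This takes care of those members of
our family which contain such a zero.

Any other member lies in a component $K$ of $\{g'\ne0\}$, on which $g$ is
monotone. For each $w>0$, at most eight members $J\subseteq K$ satisfy
$w/2<\sup_J|g|\le w$, because their images are non-overlapping intervals in
$[-w,w]$ of length at least $w/4$. Moreover $\sup_J|g|\le2\osc_Kg$. So the
members in $K$ contribute $\lesssim(\osc_Kg)^{1/\theta}$. If $K=I$, this is
$\lesssim1$. Otherwise the closure of each $K$ contains a zero of $g'$, and the
sum over all $K$ is $\lesssim1$ by the preceding paragraph.

\step{Claim 5. For each level $\lambda\in\{1,\frac12,\frac14,\dots\}$ there is
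a partition of $I$ into $N_\lambda$ compact intervals $K$, where
$\sum_\lambda\lambda^pN_\lambda\lesssim1$, such that each $K$ is
\begin{itemize}
\item[] \emph{flat}: the $\xi_i$ have Lipschitz constant $\lesssim\lambda$ on
$K$; or
\item[] \emph{wide}: $\sigma(t)\gtrsim\lambda\dist(t,\partial K)$ on $K$.
\end{itemize}}

For $2\le j\le d$, call an open interval a $(j,\lambda)$-crossing if
$\lambda^j/2<|a_j^{(j)}|<\lambda^j$ on it, and $|a_j^{(j)}|$ equals
$\lambda^j/2$ at one end and $\lambda^j$ at the other. For fixed $j$ the
crossings of all levels are disjoint. By Claim 4 their numbers $N_{j,\lambda}$
satisfy $\sum_\lambda\lambda^{j/(s-j)}N_{j,\lambda}\lesssim1$, and here
$j/(s-j)\le p$. Cut $I$ at one point of each $(j,\lambda)$-crossing, for all
$j$. Add $\lesssim\lambda^{-p_0}$ further points so that each piece $K$
satisfies
\[
\mu(K)\le\lambda^{p_0},\qquad\text{where }p_0=\frac{r-1}{s-r+1}<p.
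\]
The numbers of pieces obey the required bound. It suffices to divide each $K$
into boundedly many flat or wide intervals. Since $K$ contains no
$(j,\lambda)$-crossing, there are two cases.

Suppose first that $|a_j^{(j)}|\ge\lambda^j/2$ on $K$ for some $j$. By Rolle's
theorem each of $a_j,\dots,a_j^{(j-1)}$ has at most $j$ zeros in $K$. Cut at
all of them, and let $\delta$ be the distance to the boundary of a resulting
piece. If $f$ and $f'$ do not change sign on that piece and
$|f'|\ge A\delta^k$, then $|f|\ge A\delta^{k+1}/(k+1)$, by integration in the
direction in which $|f|$ decreases. Using this $j$ times we get
$\sigma^j\gtrsim|a_j|\gtrsim(\lambda\delta)^j$. So the piece is wide.

Suppose now that $|a_j^{(j)}|\le\lambda^j$ on $K$ for all $j$. Let
$\delta(t)=\dist(t,\partial K)$ and
$S=\{t\in K:\sigma(t)\le\lambda\delta(t)\}$. If $S$ is empty, then $K$ is wide.
Otherwise cut at $u=\min S$ and $v=\max S$. The two outer pieces are wide, and
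we show that $[u,v]$ is flat.

The function $f=\sigma^2$ satisfies $|f''|\le2\lambda^2$ on $K$. For $w\in S$
we have $|f'(w)|\le2\lambda^2\delta(w)$. If $\delta(w)>0$, this follows from
$f(w\pm\delta(w))\ge0$ by Glaeser's argument \cite{Gl}. If $\delta(w)=0$, it
holds because $\sigma$ is Lipschitz and $\sigma(w)=0$. By Taylor's formula,
\[
\sigma(t)\le\lambda\big(\delta(w)+|t-w|\big)
\qquad\text{for }w\in S,\ t\in K.
\]
Taking $w=u$ and $w=v$ shows that $S=[u,v]$. Now let $u<w<v$,
$\delta=\delta(w)$, and $B=[w-\delta,w+\delta]\subseteq K$. On $B$ we have
$\sigma\le2\lambda\delta$, hence $|a_j|\lesssim(\lambda\delta)^j$. For $j<r$,
(f) gives
\[
[a_j]_B\lesssim\delta^l\mu(K)^{1/q}\le\delta^j\mu(K)^{s-j}
\le(\lambda\delta)^j,
\]
since $p_0(s-j)\ge r-1\ge j$. By (b),
$\delta^i|a_j^{(i)}|\lesssim(\lambda\delta)^j$ on $B$ for $0\le i\le r$. If
$j=r$, this estimate is known for $i=0$ and $i=r$, and it follows for the other
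$i$ by Taylor's formula, as in (b). By (B) the $\xi_i$ have Lipschitz constant
$\lesssim\lambda$ near $w$. So $[u,v]$ is flat, and Claim 5 is proved.

\medskip
We can now prove $(\mathrm A_d)$. Replace the partition of level $\lambda$ by
the common refinement of the partitions of all levels $\ge\lambda$. Then
$\sum\lambda^pN_\lambda\lesssim1$ still holds, and subintervals of flat or wide
intervals are again flat or wide. Regard $I$ as flat of level $2$. Starting
from $I$, divide each flat interval of level $2\lambda$ into its intervals of
level $\lambda$, and stop at those which are not flat. The intervals $W$ at
which we stop do not overlap. If $W$ has level $\lambda$, then it is wide, and
the $\xi_i$ have Lipschitz constant $\lesssim\lambda$ on it.

Cut such a $W$ into at most $1+\lambda^{-p}\mu(W)$ pieces of $\mu$-measure at
most $\lambda^p$, and cut each piece at its midpoint. For a resulting half $H$,
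(f) gives
\[
[a_j]_H\le|H|^r\mu(H)^{s-r}\le(\lambda|H|)^r\le(\lambda|H|)^d.
\]
So Claim 3 applies with $R=\lambda|H|$, and $V(x',H)\lesssim\lambda^p$. By (c),
$V(x',W)\lesssim\lambda^p+\mu(W)$. Thus
\[
\sum\nolimits_WV(x',W)\lesssim\sum\nolimits_\lambda\lambda^pN_\lambda+\mu(I)
\lesssim1.
\]

Take non-overlapping intervals $J\subseteq I$, and follow each of them through
the subdivision. If $J$ stays in a flat interval at all levels, then $x'=0$ on
$J$. The intervals $J$ which end up in some $W$ contribute $\lesssim1$ to
$\sum E(x',J)^p$. Any other $J$ lies in a flat interval of some level
$2\lambda$ and has a partition point of level $\lambda$ in its interior. For
given $\lambda$ there are at most $N_\lambda$ of these, and each has
$E(x',J)\lesssim\lambda$. Hence $V(x',I)\lesssim1$. This proves
$(\mathrm A_d)$, and with it (1) for every continuous root.

\step{Proof of {\rm(2)}.}
We first work near one point, which we take to be $0$. Fix an integer
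$N\ge r$. For $\theta\ge0$ let $\mathcal F_\theta$ consist of the germs at $0$
of continuous functions $f$ which are $C^N$ off $0$ and satisfy
\[
(f-T)^{(i)}(t)=o(|t|^{\theta-i}),\qquad0\le i\le N,
\]
for some polynomial $T$. A smooth function $\Phi$ of finitely many such germs
is again in $\mathcal F_\theta$. Indeed, $\Phi(T)$ is smooth, and
$\Phi(f)-\Phi(T)$ is the product of $f-T$ and $\int_0^1D\Phi(T+u(f-T))\,du$,
whose $i$-th derivative is $O(|t|^{-i})$.

\step{Claim 6. Let $\kappa\ge0$. Let $P$ have coefficients in
$\mathcal F_{r\kappa}$ and roots of multiplicity at most $r$. Then near $0$ we
have $P=\prod_TP_T$, with finitely many distinct polynomials $T$ of degree at
most $\kappa$, such that the coefficients $b_j$ of $y\mapsto P_T(t)(T(t)+y)$
are $C^N$ off $0$ and satisfy}
\[
b_j^{(i)}(t)=o(|t|^{\kappa j-i}),\qquad0\le i\le N. \tag{g}
\]

We use induction on $\lfloor\kappa\rfloor$, following the multiplicity lemma
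of \cite{AKLM} and its use in \cite{KLM}. By (S) and a translation we may
assume that $P(0)(x)=x^d$ with $d\le r$. Let $T_j$ be a polynomial belonging
to $a_j$, and let $w=\min_j(\ord_0T_j)/j\in(0,\infty]$.

Suppose that $w<1$ and $w\le\kappa$. Then the limits
$c_j^\pm=\lim_{t\to0\pm}|t|^{-wj}a_j(t)$ exist. For either sign they are the
coefficients of a real-rooted polynomial, they are not all zero, and
$c_1^\pm=0$. This forces $d\ge2$ and $c_2^\pm<0$. Then $\ord_0T_2=2w$ must
equal $1$, so that $c_2^+=-c_2^-$, a contradiction.

So if $\kappa<1$, then $w>\kappa$, and the single polynomial $T=0$ will do. If
$\kappa\ge1$, then $w\ge1$. In this case the curve $t^{-d}P(t)(tz)$ extends
continuously to $t=0$, and its coefficients $a_j/t^j$ lie in
$\mathcal F_{r\kappa-j}\subseteq\mathcal F_{r(\kappa-1)}$. Factor it by the
induction hypothesis and substitute $x=tz$. This multiplies each $T$ by $t$ and
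each $b_j$ by $t^j$, and Claim 6 follows.

\medskip
By (g) the roots of $P_T$ are $T+o(|t|^\kappa)$. So there is $t_1>0$ such that
different factors have no common root for $0<|t|\le t_1$. Let $x$ be a
continuous parametrization. Each $x_i$ is then a root of a single factor
$P_{T_i^-}$ on $[-t_1,0)$ and of a single factor $P_{T_i^+}$ on $(0,t_1]$.
Thus $x$ has an expansion of order $\kappa$ at $0$ if and only if
$T_i^-=T_i^+$ for all $i$. This condition depends only on the two values
$x(\pm t_1)$, which range over a finite set. Each $T$ occurs $\deg P_T$ times
among the $T_i^-$, and equally often among the $T_i^+$. Hence the condition can
be achieved by permuting the components of $x$ on $(0,\infty)$. This preserves
continuity, because $x_i(0)=T_i^\pm(0)$.

Let $X$ be the set of all continuous parametrizations of the roots on $\R$,
with the topology of locally uniform convergence. It is non-empty, and it is
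compact by (a) and the Arzel\`a--Ascoli theorem. Call a pair $(t_0,\kappa)$
with $\kappa\ge1$ \emph{admissible} if all $a_i^{(r)}$ have an expansion of
order $r(\kappa-1)$ at $t_0$. Integrating $r$ times, we see that the $a_i$ then
lie in $\mathcal F_{r\kappa}$ at $t_0$, with $N=r$. So the set
$X(t_0,\kappa)$ of all $x\in X$ with an expansion of order $\kappa$ at $t_0$ is
closed. Finitely many of these sets always intersect: keep only the largest
$\kappa$ at each of the points, and carry out the permutations from left to
right. By compactness there is an $x$ which lies in $X(t_0,\kappa)$ for all
admissible pairs. This is the parametrization of the theorem.

Every pair $(t_0,1)$ is admissible, so $x$ is differentiable. Let $(0,\kappa)$
be admissible, and let $x_i$ be a root of $P_T$ near $0$. By (g) and (B),
$x_i-T$ has Lipschitz constant $o(u^{\kappa-1})$ on $\pm[u,4u]$ as $u\to0+$.
So
\[
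x_i'(t)-T'(t)=o(|t|^{\kappa-1}).
\]
For $\kappa=1$ this shows that $x$ is $C^1$. For $\kappa=1+\beta$ it is (2).

\step{Proof of {\rm(3)}.}
Now every pair $(t_0,k)$ is admissible. Write $x$ for one component of the
parametrization. For $2\le j\le k$ define $x^{[j]}(t_0)=T^{(j)}(t_0)$, where
$T$ is the polynomial of degree at most $k$ in the expansion of $x$ at $t_0$.
Let $\Delta_hf(t)=f(t+h)-f(t)$. By the proof of (2) we have $x^{[2]}=x''$ and,
at every point,
\[
x^{[j]}=\lim_{h\to0+}h^{1-j}\Delta_h^{j-1}x'.
\]

Fix $j$, and use the proof of (1) with $l=jr-1$ and $q=1$, so that
$p=1/(j-1)$ and $m=j-1$. Averaging over the translates of a grid of mesh $h$
gives, for any bounded $f$,
\[
\int_u^{v-h}E(f,[t,t+h])^p\,dt\le h\,V(f,[u,v]). \tag{h}
\]
Since $|\Delta_h^mx'(t)|\le2^mE(x',[t,t+mh])$, Fatou's lemma yields
$\int_J|x^{[j]}|^p\lesssim V(x',J)$. By (1), $x^{[j]}\in L^p_{\mathrm{loc}}$.

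Fix a point, again $0$, with its polynomial $T$, and put $y=x-T$. The same
argument gives $\int_J|x^{[j]}-T^{(j)}|^p\lesssim V(y',J)$. Apply Claim 6 with
$\kappa=k$ and $N=kr$, and let $D=\pm[u,4u]$. By (g) there is $\eta(u)>0$,
tending to $0$ with $u$, such that $y/(\eta(u)u^k)$ is a root of a curve of
degree $d\le r$ whose coefficients have norm at most $1$ on $D^*$. By (B) and
$(\mathrm A_d)$ we get $V(y',D)\lesssim(\eta(u)u^{k-1})^p$. As
$(k-1)p=1+(k-j)p$, it follows that
\[
\frac1{|D|}\int_D\left|\frac{x^{[j]}(t)-T^{(j)}(t)}{t^{k-j}}\right|^pdt
\lesssim\eta(u)^p\to0.
\]
By Chebyshev's inequality, $(x^{[j]}-T^{(j)})/t^{k-j}$ has the approximate
limit $0$ at $0$. So $x^{[j]}$ is approximately continuous at $0$, and for
$j<k$ it has there the approximate derivative $T^{(j+1)}(0)=x^{[j+1]}(0)$.
This proves (3).

\step{Proof of {\rm(4)}.}
Let $H$ be monic of degree $r$ with simple real roots. Choose $c>0$ so that
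$H-cw$ has simple real roots for $|w|\le1$. The first three examples have the
form
\[
P(t)(x)=\rho(t)^r\big(H(x/\rho(t))-c\sin\psi(t)\big),
\]
with $P(t)(x)=x^r$ where $\rho(t)=0$. For $t>0$ each continuous root is
$x=\rho\cdot\varphi(\psi)$, where $\varphi$ is real analytic, $2\pi$-periodic,
and not constant.

For (1) let $\psi=e^{1/t}$, $\omega=|\psi'|$, and $\rho=\omega^{-s/r}$ for
$t>0$, and let $\rho=0$ for $t\le0$. Then $\rho$ is smooth. Near $0$ we have
$|(\rho^r\sin\psi)^{(i)}|\lesssim\omega^{i-s}$, and $1/\omega$ is increasing and
Lipschitz. To compare the $l$-th derivatives at $t<t'$, use $i=l+1$ if
$t'-t\le1/\omega(t)$, and $i=l$ otherwise. This shows that the coefficients are
$C^{l,1/q}$. On $J_\nu=\psi^{-1}[2\pi\nu,2\pi\nu+2\pi]$ the function
$\omega\approx\nu\log^2\nu$ is constant up to a factor $1+o(1)$, and
$x'=-\omega^{-1/p}(\varphi'(\psi)+o(1))$. Since $\varphi'$ is not a polynomial,
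$E_m(x',J_\nu)\gtrsim(\nu\log^2\nu)^{-1/p}$ for every fixed $m$ and large
$\nu$. So $V_{\tilde p}(x',[0,1])=\infty$ for all $\tilde p<p$.

For (2), with $\beta>0$, choose an integer $N>\beta+1$, and let $\rho=t^N$ and
$\psi=|t|^{\beta+1-N}$. The coefficients are $C^r$. Their $r$-th derivatives
are polynomials up to $O(|t|^{r\beta})$, so they have expansions at $0$ of all
orders less than $r\beta$. But $x'/t^\beta$ is bounded and has no limit as
$t\to0+$. So $x'$ has no expansion of order $\beta$ at $0$.

For (3) let $\rho=t^k$ and $\psi=\log|t|$. The coefficients are $C^{kr-1,1}$.
Each continuous root is $C^{k-1}$, and for $t>0$ we have
$x^{(k-1)}(t)=t\,\tilde\varphi(\log t)$, where
$\tilde\varphi=(\partial+2)\cdots(\partial+k)\varphi$ is periodic and not
constant. So $x^{(k-1)}$ has no approximate derivative at $0$.

The last two examples have the form $x^2-f(t)$. The first follows the pattern
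of the examples in \cite[Section 2]{AKLM}. Let $\chi\ge0$ be smooth, supported
in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. With
$t_\nu=3\cdot2^{-\nu}$, $\delta_\nu=e^{-\nu^2}$, and
$\varepsilon_\nu=e^{-\nu^3}$, the function
\[
f(t)=\sum_{\nu\ge2}\delta_\nu^2\,\chi\big(2^\nu(t-t_\nu)\big)
\big((t-t_\nu)^2+\varepsilon_\nu^2\big)
\]
is smooth. For a continuous root $x$, the integral of $|x^{(j)}|^{\tilde p}$
over $|t-t_\nu|\le\varepsilon_\nu$ is a fixed positive multiple of
$\delta_\nu^{\tilde p}\varepsilon_\nu^{1-(j-1)\tilde p}$. This tends to
infinity if $\tilde p>1/(j-1)$.

Finally let $n=r=l=2$ and $q=\frac15$. Form the Cantor set in $[0,1]$ by
keeping, in each step, the first and the last $\frac1{32}$ of each interval.
Let $\mu$ be its natural probability measure. Put $f=(t-u)^3(v-t)^3/(v-u)^3$ on
each gap $(u,v)$, and $f=0$ elsewhere. Then $f$ is $C^{2,1}$, and on each gap
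$f''$ is a polynomial of degree $4$ which vanishes at both ends.

Let $J\subseteq[0,1]$ be an interval. If it lies in the closure of a gap, then
$E_5(f'',J)=0$. Otherwise let $G$ be the longest gap meeting $J$, and let $G'$
be a longest one among the other gaps meeting $J$. The at most two components
of $J\setminus G$ have length $\lesssim|G'|$. On them both $f''$ and the
polynomial which equals $f''$ on $G$ are $O(|G'|)$. So
$E_5(f'',J)\lesssim|G'|$. On the other hand, $J$ contains one of the two
intervals which were kept when $G'$ was removed. Hence
$E_5(f'',J)^{1/5}\lesssim\mu(J)$, and $f''$ has locally finite
$\frac15$-variation.

For a continuous root $x$, however, $E_3(x',G)^{2/5}$ is a fixed positive
multiple of $|G|^{1/5}$ for every gap $G$. Each generation of gaps contributes
the same amount, so $V_{2/5}(x',[0,1])=\infty$.
\end{proof}

\end{document}
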